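\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rsys}{\rho_{\mathrm{sys}}}
\newcommand{\alst}{\alpha_{\mathrm{st}}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}

\title{A short proof of the sharp systolic inequality\\ for Reeb flows on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a contact form on $S^3$, the square of the shortest Reeb period divided by the contact volume is called the systolic ratio. Abbondandolo, Bramham, Hryniewicz and Salom\~ao proved that this ratio is at most $1$ near the Zoll contact forms, and that there it equals $1$ exactly at the Zoll forms. We give a short proof, which needs only an explicit average of the Reeb flow, Stokes' theorem and the minimisation of one function. It works in the $C^2$-topology and in every dimension. We also obtain the second main result of the same authors, the existence of tight contact forms with large systolic ratio, by an explicit modification of a rational ellipsoid.
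\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main theorems}

Consider a closed connected manifold $M$ of dimension $2n-1\geq 3$ and a smooth 1-form $\alpha$ for which $\alpha\wedge d\alpha^{n-1}$ vanishes nowhere. Such a contact form has a Reeb vector field $R_\alpha$, characterised by $\imath_{R_\alpha}d\alpha=0$ and $\alpha(R_\alpha)=1$. We write $T_{\min}(\alpha)$ for the smallest period of a closed orbit of $R_\alpha$, orient $M$ by $\alpha\wedge d\alpha^{n-1}$, and define the volume and the \emph{systolic ratio} by
\[
\vol(\alpha):=\int_M\alpha\wedge d\alpha^{n-1},\qquad
\rsys(\alpha):=\frac{T_{\min}(\alpha)^n}{\vol(\alpha)}.
\]
This ratio is unchanged by rescalings and by diffeomorphisms. The form $\alpha$ is called \emph{Zoll} when its Reeb flow is a free circle action, that is, when every orbit is closed and the minimal period does not depend on the orbit. The basic example is the restriction $\alst$ of $\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ to $S^3\subset\C^2$, whose Reeb flow is $(t,z)\mapsto e^{2it}z$.

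Our principal purpose is to give a short and self-contained proof of the following theorem of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite[Theorem 1]{abhs18}.

\begin{mainthm}
\label{main1}
The Zoll contact forms on $S^3$ are contained in a $C^3$-open set $\mathscr{A}$ of contact forms such that every $\alpha\in\mathscr{A}$ satisfies
\[
T_{\min}(\alpha)^2\leq\vol(\alpha).
\]
An element of $\mathscr{A}$ gives equality if and only if it is Zoll.
\end{mainthm}

The second main result of that paper \cite[Theorem 2]{abhs18} shows that the inequality is only a local one. We give a direct proof of it too.

\begin{mainthm}
\label{main2}
Among the contact forms on $S^3$ which are smoothly isotopic to $\alst$ there are:
\begin{enumerate}[(i)]
\item forms with $\rsys>1$ whose Reeb flow is arbitrarily close to that of $\alst$ in the topology of $C^0_{\mathrm{loc}}(\R\times S^3,S^3)$;
\item forms with arbitrarily large $\rsys$.
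\end{enumerate}
\end{mainthm}

Our argument for Theorem \ref{main1} uses neither the dimension nor the third derivatives of $\alpha$. It therefore proves at no extra cost the following stronger statement, which is due to Abbondandolo, Benedetti and Edtmair \cite{abe25}. They also showed that $C^2$ cannot be replaced by $C^1$.

\begin{mainthm}
\label{main3}
Every Zoll contact form $\alpha_0$ on $M$ has a $C^2$-neighbourhood in which $\rsys(\alpha)\leq\rsys(\alpha_0)$, with equality if and only if $\alpha$ is Zoll.
\end{mainthm}

Thus all three statements are known, and the contribution of this paper lies in the proofs.

\subsection{Earlier proofs}

\'Alvarez Paiva and Balacheff \cite{apb14} used averaging to study the systolic ratio along smooth paths starting at a Zoll form. The proof of Theorem \ref{main1} in \cite{abhs18} spans a shortest orbit by a global surface of section, expresses the volume through the Calabi invariant of the return map, and establishes a fixed point theorem for disk maps by means of generalised generating functions. Benedetti and Kang \cite{bk21} extended the theorem to all three-manifolds, again with surfaces of section. These are also the tool in Edtmair's work \cite{edt24} on capacities of domains close to the four-ball.

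The closest predecessor of our proof is that of Abbondandolo and Benedetti \cite{ab23}, which is valid in all dimensions under a $C^3$-bound. They first prove a version of Bottkol's normal form for vector fields \cite{bot80}, which requires solving a nonlinear equation in a space of maps. They convert it into a normal form for contact forms, featuring an invariant function $S$ whose critical points are closed orbits. Finally, they write the volume as the integral of a polynomial in $S$ with variable coefficients. The proof of Theorem \ref{main3} in \cite{abe25} starts from the same normal form and refines it by further averaging and by Moser's homotopy argument. See \cite{san25} for an extension of this approach to odd-symplectic forms.

We keep the plan of \cite{ab23}: change coordinates, consider the action $S$ of the unperturbed orbits, and compare the volume with $S$. The simplification is that no exact normal form is needed. The change of coordinates is given by a formula, and a single pointwise inequality absorbs all the errors that it leaves. We do not need the classification of Zoll forms, the continuity of $T_{\min}$, or any existence theorem for closed orbits.

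\subsection{Sketch of the proof of the main theorems}

Let $\theta_t$ be the 1-periodic Reeb flow of $\alpha_0$, with generator $R_0$, and let $\phi_t$ be the Reeb flow of $\alpha/T$, where $T$ is a parameter close to $1$. We change coordinates by the average of the maps $\theta_{-t}\circ\phi_t$. For the Hopf flow on $S^3$ this is
\[
u(x)=\frac{F(x)}{|F(x)|},\qquad F(x)=\int_0^1e^{-2\pi it}\phi_t(x)\,dt .
\]
This is the classical device for conjugating two nearby actions of a compact group, see Bochner \cite{boc45} and Grove and Karcher \cite{gk73}. Here it is applied to a flow which is not periodic. It turns $\alpha/T$ into a form $\beta$ with Reeb vector field $R_0+V$, where $V$ is essentially the displacement $\phi_1-\id$.

Let $S(y)$ be the integral of $\beta$ over the $\theta$-orbit of $y$. Reduced action functions of this kind go back to \cite{wei73,mos76,bot80}. By Stokes' theorem, $\vol(\beta)-\vol(\alpha_0)$ is the integral of $S-1$ against a positive density, up to an error of order $\int|V|^2$. To absorb this error we take a large constant $K$ and choose $T$ so that
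\[
\min_M\,\bigl(S-1-K|V|^2\bigr)=0.
\]
Then $\vol(\beta)\geq\vol(\alpha_0)$. Moreover, $V$ vanishes at a minimum point, which therefore lies on a closed orbit of $R_\beta$ of period $1$. These two facts give the systolic inequality. The bound $K|V|^2\leq S-1$ is an analogue of Glaeser's inequality $|df|^2\leq 2\|d^2f\|_\infty\, f$ for non-negative functions \cite{gla63}.

The mechanism behind Theorem \ref{main2} is the one discovered in \cite{abhs18}. There, a rational rotation of the disk is composed with twists in many small disks, and the resulting map is lifted to a Reeb flow. We let a rational ellipsoid play the role of the rotation and write the twists directly as contact forms. This removes the lifting procedure and the action estimates, and the isotopy becomes a linear interpolation. For a related description of the examples of \cite{abhs18}, which passes to the quotient by the rotation, see \cite{ghs26}.

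\section{The systolic inequality}

\subsection{Averaging the Reeb flow}

Let $\alpha_0$ be a Zoll contact form on $M$, scaled so that its orbits have period $1$. We denote its Reeb vector field by $R_0$ and its Reeb flow by $\theta_t$, and we set $\mu:=\alpha_0\wedge d\alpha_0^{n-1}$.

We first make the action linear. The manifold $M$ is a principal circle bundle over a closed manifold $B$. Local trivialisations and cut-off functions on $B$ give finitely many smooth functions $f_j:M\to\C$ without common zeros such that $f_j\circ\theta_t=e^{2\pi it}f_j$. Together with an embedding of $B$ into a Euclidean space, they define an embedding of $M$. So we may assume that
\[
M\subset\R^N,\qquad \theta_t=e^{tA},\qquad R_0(x)=Ax,
\]
where $A$ is skew-symmetric and $e^{A}=I$. Vector fields on $M$ and self-maps of $M$ will be regarded as $\R^N$-valued functions. The nearest point projection $P$ onto $M$ is smooth near $M$ and commutes with the isometries $\theta_t$. Hence
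\begin{equation}
\label{equiv}
dP(y)[Ay]=AP(y).
\end{equation}

The symbol $O(g)$ stands for a quantity whose norm is at most $Cg$, where $C$ depends only on $\alpha_0$ and on the embedding. When $g$ is a function on $M$, the bound is meant \emph{pointwise}. The number $\epsilon>0$ is assumed to be small in terms of the same data. We fix a contact form $\alpha$ with
\begin{equation}
\label{close}
\|\alpha-\alpha_0\|_{C^2}<\epsilon^2 .
\end{equation}
Since $R_\alpha(x)$ is a smooth function of $\alpha(x)$ and $d\alpha(x)$, we have $\|R_\alpha-R_0\|_{C^1}=O(\epsilon^2)$.

\begin{prop}
\label{average}
There is a smooth family of orientation preserving diffeomorphisms $u=u_T$ of $M$, $T\in[1-\epsilon,1+\epsilon]$, such that
\[
\beta:=(u^{-1})^*(\alpha/T)\qquad\mbox{and}\qquad V:=R_\beta-R_0
\]
have the following properties:
\begin{enumerate}[(i)]
\item $\|\beta-\alpha_0\|_{C^0}$, $\|d\beta-d\alpha_0\|_{C^0}$ and $\|V\|_{C^1}$ are $O(\epsilon)$;
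\item $V(\theta_ty)=\theta_tV(y)+O(\epsilon|V(y)|)$ for all $y\in M$ and $t\in[0,1]$;
\item $V=(T-1)R_0+O(\epsilon^2)$;
\item the zeros of $V$ are the fixed points of the time-one map of $R_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi_t$ be the flow of $X:=TR_\alpha$, the Reeb vector field of $\alpha/T$. As $\|X-R_0\|_{C^1}=O(\epsilon)$, Gronwall's lemma gives
\begin{equation}
\label{gronwall}
\|\phi_t-\theta_t\|_{C^1}=O(\epsilon)\qquad\forall t\in[0,1].
\end{equation}
Define
\[
\delta(x):=\phi_1(x)-x,\qquad F(x):=\int_0^1\theta_{-t}\,\phi_t(x)\,dt,\qquad u:=P\circ F .
\]
By (\ref{gronwall}), the maps $\delta$, $F-\id$ and $u-\id$ are $O(\epsilon)$ in the $C^1$-norm. So $u$ is an orientation preserving diffeomorphism, and $u^{-1}-\id$ is $O(\epsilon)$ in the $C^1$-norm as well. An integration by parts yields
\[
dF(x)[X(x)]=\int_0^1\theta_{-t}\,\frac{d}{dt}\phi_t(x)\,dt=\delta(x)+AF(x).
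\]
We apply $dP(F(x))$ to this identity. Since $R_\beta=u_*X$, we find by (\ref{equiv}) that
\begin{equation}
\label{forV}
V(u(x))=dP(F(x))[\delta(x)].
\end{equation}
This gives $\|V\|_{C^1}=O(\epsilon)$. The other two bounds in (i) hold because $\beta$ and $d\beta$ are the pull-backs of $\alpha/T$ and $d\alpha/T$ by $u^{-1}$.

Both $x$ and $x+\delta(x)$ are fixed by $P$, so $\delta(x)=\int_0^1dP(x+s\delta(x))[\delta(x)]\,ds$. The points $x+s\delta(x)$ are at distance $O(\epsilon)$ from $F(x)$, and comparison with (\ref{forV}) shows that
\begin{equation}
\label{Vdelta}
V(u(x))=\delta(x)+O(\epsilon|\delta(x)|).
\end{equation}
This proves (iv). The map $\phi_1$ is the time-$T$ map of $R_\alpha$, so
\[
\delta(x)=\theta_Tx-x+O(\epsilon^2)=(T-1)Ax+O(\epsilon^2).
\]
Together with (\ref{Vdelta}) and $u(x)=x+O(\epsilon)$, this proves (iii).

It remains to prove (ii). The intrinsic and the Euclidean distance on $M$ are comparable, so $\phi_t-\theta_t$ and $V$ are $O(\epsilon)$-Lipschitz for the latter. Since $\phi_t$ commutes with $\phi_1$,
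\[
\delta(\phi_t(x))=\phi_t(\phi_1(x))-\phi_t(x)=\theta_t\delta(x)+O(\epsilon|\delta(x)|).
\]
Let $c(t):=u(\phi_t(x))$ be the orbit of $R_0+V$ starting at $y=u(x)$. By (\ref{Vdelta}), the last estimate becomes
\begin{equation}
\label{alongc}
V(c(t))=\theta_tV(y)+O(\epsilon|V(y)|).
\end{equation}
In particular, $\frac{d}{dt}\bigl(\theta_{-t}c(t)\bigr)=\theta_{-t}V(c(t))=O(|V(y)|)$, and hence $c(t)-\theta_ty=O(|V(y)|)$. By the Lipschitz bound on $V$, we may then replace $c(t)$ by $\theta_ty$ in (\ref{alongc}).
\end{proof}

\subsection{The action and the volume}

Let $\beta$ and $V$ be as in Proposition \ref{average}. The equations defining $R_\beta=R_0+V$ read
\begin{equation}
\label{reeb}
\beta(R_0)=1-\beta(V),\qquad \imath_{R_0}d\beta=-\imath_Vd\beta .
\end{equation}
We introduce the $\theta$-invariant 1-form and function
\[
\bar\beta:=\int_0^1\theta_t^*\beta\,dt,\qquad S:=\bar\beta(R_0).
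\]
By Proposition \ref{average} (i), the differences $\bar\beta-\alpha_0$, $d\bar\beta-d\alpha_0$ and $S-1$ are $O(\epsilon)$. By Cartan's formula, $dS=-\imath_{R_0}d\bar\beta$.

\begin{lem}
\label{action}
We have
\[
S-1=-\alpha_0(V)+O(\epsilon|V|),\qquad dS=\imath_Vd\alpha_0+O(\epsilon|V|).
\]
Consequently, $V=O(|S-1|+|dS|)$.
\end{lem}

\begin{proof}
Averaging (\ref{reeb}), we obtain
\[
S-1=-\int_0^1\theta_t^*\bigl(\beta(V)\bigr)\,dt,\qquad dS=\int_0^1\theta_t^*(\imath_Vd\beta)\,dt .
\]
By Proposition \ref{average} (i) and (ii), we have $\theta_t^*\beta=\alpha_0+O(\epsilon)$, $\theta_t^*d\beta=d\alpha_0+O(\epsilon)$ and $\theta_t^*V=V+O(\epsilon|V|)$. The two formulas follow. Since $\alpha_0$ is a contact form, the bundle map $v\mapsto(\alpha_0(v),\imath_vd\alpha_0)$ is injective. Therefore $V=O(|S-1|+|dS|+\epsilon|V|)$, and the last term can be absorbed into the left-hand side.
\end{proof}

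\begin{prop}
\label{volume}
The volume of $\beta$ satisfies
\[
\vol(\beta)-\vol(\alpha_0)=\int_M(1-S^{-n})\,\bar\beta\wedge d\bar\beta^{n-1}+O\Bigl(\int_M|V|^2\mu\Bigr).
\]
\end{prop}

\begin{proof}
Let $a$ and $b$ be 1-forms such that $a-b=\zeta+dg$ with $\zeta(R_0)=0$, and consider the closed form $\Omega:=\sum_{j=0}^{n-1}da^j\wedge db^{n-1-j}$. Then
\begin{equation}
\label{stokes}
\vol(a)-\vol(b)=\int_M(a-b)\wedge\Omega=\int_M\zeta\wedge\Omega=-\int_M\alpha_0\wedge\zeta\wedge\imath_{R_0}\Omega .
\end{equation}
The first two equalities follow from Stokes' theorem. The third holds because every form $\nu$ of top degree equals $\alpha_0\wedge\imath_{R_0}\nu$. We use (\ref{stokes}) twice.

First take $a=\bar\beta/S$, $b=\alpha_0$ and $g=0$. Both forms are invariant and take the value $1$ on $R_0$, so $\imath_{R_0}\Omega=0$. Hence
\begin{equation}
\label{vol1}
\vol(\alpha_0)=\vol(\bar\beta/S)=\int_MS^{-n}\,\bar\beta\wedge d\bar\beta^{n-1}.
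\end{equation}
Next take $a=\beta$ and $b=\bar\beta$. Integration by parts and Cartan's formula give
\[
\beta-\bar\beta=\int_0^1t\,\frac{d}{dt}\theta_t^*\beta\,dt=\zeta+dg,
\]
where
\[
\zeta:=\int_0^1t\,\theta_t^*(\imath_{R_0}d\beta)\,dt,\qquad g:=\int_0^1t\,\theta_t^*\bigl(\beta(R_0)\bigr)\,dt .
\]
Clearly $\zeta(R_0)=0$. By (\ref{reeb}) and Proposition \ref{average} (ii), we have $\theta_t^*(\imath_{R_0}d\beta)=O(|V|)$ for all $t\in[0,1]$. So $\zeta$, $\imath_{R_0}d\beta$ and $\imath_{R_0}d\bar\beta$ are $O(|V|)$. The same is true of $\imath_{R_0}\Omega$, because $d\beta$ and $d\bar\beta$ are $O(1)$. Therefore,
\begin{equation}
\label{vol2}
\vol(\beta)=\int_M\bar\beta\wedge d\bar\beta^{n-1}+O\Bigl(\int_M|V|^2\mu\Bigr).
\end{equation}
We conclude by subtracting (\ref{vol1}) from (\ref{vol2}).
\end{proof}

\subsection{Proof of Theorems \ref{main3} and \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main3}]
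By scale invariance we may assume that $\alpha_0$ has period $1$. Let $\alpha$ satisfy (\ref{close}). For $T\in[1-\epsilon,1+\epsilon]$, let $\beta$, $V$ and $S$ be as above and set
\[
f_T:=S-1-\epsilon^{-1/2}|V|^2 .
\]
By Lemma \ref{action} and Proposition \ref{average} (iii), we have $f_T=1-T+O(\epsilon^{3/2})$. So the continuous function $T\mapsto\min_Mf_T$ is positive at $1-\epsilon$ and negative at $1+\epsilon$. We fix $T$ such that $\min_Mf_T=0$. Since $\rsys(\beta)=\rsys(\alpha)$, and $\beta$ is Zoll exactly when $\alpha$ is, it suffices to prove the assertions for $\beta$.

At a minimum point $y$ both $f_T$ and $df_T$ vanish. As $\|V\|_{C^1}=O(\epsilon)$, at this point we have
\[
S-1=\epsilon^{-1/2}|V|^2=O(\epsilon^{1/2}|V|),\qquad
dS=2\epsilon^{-1/2}\langle V,dV\rangle=O(\epsilon^{1/2}|V|).
\]
Lemma \ref{action} gives $V(y)=O(\epsilon^{1/2}|V(y)|)$, which forces $V(y)=0$. By Proposition \ref{average} (ii), $V$ vanishes along the whole $\theta$-orbit of $y$. This circle is then a closed orbit of $R_\beta$ of minimal period $1$, and so
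\begin{equation}
\label{period}
T_{\min}(\beta)\leq1 .
\end{equation}

From $f_T\geq0$ we get $S\geq1$. For small $\epsilon$ we also have $S\leq2$ and $\bar\beta\wedge d\bar\beta^{n-1}\geq\mu/2$. Thus
\[
1-S^{-n}\geq1-S^{-1}\geq\tfrac12(S-1)\geq\tfrac12\epsilon^{-1/2}|V|^2,
\]
and Proposition \ref{volume} implies, for small $\epsilon$,
\begin{equation}
\label{gain}
\vol(\beta)-\vol(\alpha_0)\geq\Bigl(\tfrac14\epsilon^{-1/2}-O(1)\Bigr)\int_M|V|^2\mu\geq\int_M|V|^2\mu .
\end{equation}
By (\ref{period}) and (\ref{gain}), $\rsys(\beta)\leq1/\vol(\alpha_0)=\rsys(\alpha_0)$.

If equality holds, then $V=0$ by (\ref{gain}), so $R_\beta=R_0$ and $\beta$ is Zoll. Conversely, suppose that $\beta$ is Zoll. All its orbits have the same minimal period as the orbit of $y$, which is $1$. Then $V=0$ by Proposition \ref{average} (iv), $S=1$ by Lemma \ref{action}, and $\vol(\beta)=\vol(\alpha_0)$ by Proposition \ref{volume}. Hence equality holds.
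\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mathscr{A}$ be the union, over all Zoll forms $\alpha_0$ on $S^3$, of $C^2$-open neighbourhoods as in Theorem \ref{main3}. This set is $C^2$-open and hence $C^3$-open. We only have to check that $\rsys(\alpha_0)=1$ for every such $\alpha_0$, which is a classical computation (compare \cite{bw58}).

Scale $\alpha_0$ to have period $1$. Then it is a connection form on a principal $\R/\Z$-bundle $S^3\to B$, and $d\alpha_0$ descends to an area form $\omega$ on the closed connected surface $B$. Up to sign, the curvature $\omega$ represents the Euler class $e$. Integration along the fibres gives $\vol(\alpha_0)=\int_B\omega=|\langle e,[B]\rangle|$. The exactness of the Gysin sequence
\[
H^0(B;\Z)\stackrel{\cup e}{\longrightarrow}H^2(B;\Z)\longrightarrow H^2(S^3;\Z)=0
\]
shows that $e$ generates $H^2(B;\Z)\cong\Z$. So $\vol(\alpha_0)=1$.
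\end{proof}

\section{Contact forms with large systolic ratio}

This section is independent of the previous one.

\subsection{Removing volume from a solid torus}

Let $D$ be a closed round disk of area $a$ in the plane. We use the polar coordinates $\rho=\pi r^2\in[0,a]$ and $\vartheta\in\R/\Z$ about its centre, so that $\rho\,d\vartheta$ is a smooth primitive of the area form. Let $\sigma$ be the coordinate on $\R/L\Z$, where $L>0$.

\begin{lem}
\label{torus}
Let $w$ be a smooth positive function on $[0,a]$ which is constant near $0$ and equal to $1$ near $a$. Then there is a contact form $\alpha$ on $D\times\R/L\Z$ such that:
\begin{enumerate}[(i)]
\item $\alpha\wedge d\alpha=w(\rho)\,d\rho\wedge d\vartheta\wedge d\sigma$;
\item $d\rho(R_\alpha)=0$ and $d\sigma(R_\alpha)=1/w(\rho)$;
\item $\alpha$ agrees with $d\sigma+\rho\,d\vartheta$ near the boundary, and all convex combinations of these two forms are contact forms.
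\end{enumerate}
\end{lem}

\begin{proof}
Set
\[
\alpha:=h(\rho)\,d\sigma+\rho\,d\vartheta,\qquad h(\rho):=\rho\Bigl(\frac1a+\int_\rho^a\frac{w(x)}{x^2}\,dx\Bigr).
\]
The function $h$ is affine near $0$, so $\alpha$ is smooth. It equals $1$ near $a$ and solves $h-\rho h'=w$. One computes
\[
\alpha\wedge d\alpha=(h-\rho h')\,d\rho\wedge d\vartheta\wedge d\sigma,\qquad
R_\alpha=\frac{\partial_\sigma-h'\,\partial_\vartheta}{h-\rho h'},
\]
which gives (i) and (ii). Replacing $h$ by $1-\lambda+\lambda h$ with $\lambda\in[0,1]$ replaces $w$ by the positive function $1-\lambda+\lambda w$, and (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Write the points of $S^3$ as $z=(\sqrt{p}\,e^{2\pi it_1},\sqrt{1-p}\,e^{2\pi it_2})$. For $a_1,a_2>0$, the form $a_1p\,dt_1+a_2(1-p)\,dt_2$ is a contact form on $S^3$: it is the standard contact form on the boundary of an ellipsoid, pulled back by a diagonal linear map. The choice $a_1=a_2=\pi$ gives $\alst$. We fix an integer $m\geq2$ and consider the member
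\[
\eta:=mp\,dt_1+(m+1)(1-p)\,dt_2
\]
of this connected family. Its Reeb flow is
\[
\phi^\eta_t(z)=(e^{2\pi it/m}z_1,e^{2\pi it/(m+1)}z_2).
\]
Two of its orbits have periods $m$ and $m+1$, and all the others have period $L:=m(m+1)$.

\begin{prop}
\label{example}
For every $k\in[1/(m+1),1)$ there is a contact form $\alpha$ on $S^3$, smoothly isotopic to $\alst$, such that $T_{\min}(\alpha)=m$, $\vol(\alpha)<kL+1$, and the Reeb flow $\phi^\alpha$ satisfies
\[
|\phi^\alpha_t(z)-\phi^\eta_t(z)|\leq\frac1m+\frac{2\pi}{m}\Bigl(\frac1k-1\Bigr)|t|\qquad\forall(t,z)\in\R\times S^3 .
\]
\end{prop}

\begin{proof}
On the set $\{z_1z_2\neq0\}$ we use the coordinates
\[
p\in(0,1),\qquad q:=mt_1-(m+1)t_2\in\R/\Z,\qquad s:=L(t_1-t_2)\in\R/L\Z .
\]
The inverse change of coordinates is $t_1=s/m-q$, $t_2=s/(m+1)-q$, and we have
\[
\eta=ds+(p-m-1)\,dq,\qquad \eta\wedge d\eta=dp\wedge dq\wedge ds .
\]
Let $D$ be a closed round disk in the square $(0,1)^2$ of the $(p,q)$-plane. On $D$ we can write $(p-m-1)\,dq=\rho\,d\vartheta+dg$, where $|dg|\leq m+2$. With $\sigma:=s+g$, the solid torus lying over $D$ becomes $D\times\R/L\Z$, and there
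\[
\eta=d\sigma+\rho\,d\vartheta,\qquad R_\eta=\partial_\sigma .
\]
The map $(p,q,s)\mapsto z$ is uniformly continuous. So if the radius of $D$ is below a threshold depending only on $m$, then every slice $D\times\{\sigma\}$ has diameter at most $1/m$ in $S^3$.

By Vitali's covering theorem, finitely many pairwise disjoint disks of such small radii fill the square up to a set of area less than $1/(2L)$. On each of them we choose a function $w(\rho)$ as in Lemma \ref{torus} with values in $[k,1]$, and we set $w=1$ on the rest of the square. We can arrange that $w=k$ outside a set of area less than $1/L$. We define $\alpha$ to be the form given by Lemma \ref{torus} on each of the solid tori, and $\eta$ elsewhere. By parts (iii) and (i) of that lemma, $\alpha$ is smoothly isotopic to $\eta$, hence to $\alst$, and
\[
\vol(\alpha)=L\int_{(0,1)^2}w\,dp\,dq<kL+1 .
\]

The solid tori are invariant under both flows. Outside them the two flows agree, and the shortest period there is $m$. Along an orbit of $R_\alpha$ inside a solid torus, $\sigma$ increases at the constant speed $1/w\in[1,1/k]$. Such an orbit cannot close up before time $kL\geq m$, so $T_{\min}(\alpha)=m$. Finally, for $z$ in a solid torus the points $\phi^\alpha_t(z)$ and $\phi^\eta_{t/w}(z)$ lie in the same slice. Since $|R_\eta|\leq2\pi/m$, the last assertion follows.
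\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Proposition \ref{example} with $k=1/(m+1)$ gives $\rsys(\alpha)>m^2/(m+1)$. As $m$ is arbitrary, this proves (ii).

With $k=(m-1)/(m+1)$ it gives $\rsys(\alpha)>m^2/(m^2-m+1)>1$. The form $(\pi/m)\alpha$ has the same systolic ratio and is also isotopic to $\alst$. Its Reeb flow $\phi^\alpha_{mt/\pi}$ satisfies
\[
\bigl|\phi^\alpha_{mt/\pi}(z)-e^{2it}z\bigr|
\leq\frac1m+\frac{4|t|}{m-1}+\bigl|\phi^\eta_{mt/\pi}(z)-e^{2it}z\bigr|
\leq\frac1m+\frac{4|t|}{m-1}+\frac{2|t|}{m+1}.
\]
For $m\to\infty$ the right-hand side tends to zero uniformly on compact subsets of $\R\times S^3$, and this proves (i).
\end{proof}

\end{document}
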